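\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{General Epidemiological Models: Optimal Speed of Convergence and Central Limit Theorem}
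\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an epidemic in a population of size $N$, in which infectious contacts follow an arbitrary point process and are thinned by a time-dependent contact rate. Duchamps, Foutel-Rodier and Schertzer proved that its age structure converges to the solution of the Kermack--McKendrick PDE. They asked for the speed of convergence, and conjectured a central limit theorem under a second moment assumption. We answer both questions. We obtain the optimal speed for every contact process with finite mean. When the number of contacts has finite variance, we prove a functional central limit theorem for the age structure and for the empirical measure of the transmission chains. No regularity is required of the contact process or of the contact rate. The results are uniform over the whole time axis when the epidemic ends up subcritical, and there the second moment is also necessary in the absence of control measures. Without a condition at infinity, we show that even the law of large numbers for the final size can fail. The proofs rest on an adjoint renewal equation, which turns the fluctuations into a discrete martingale plus a quadratic remainder.
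\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The individual-based model}

This article is about the fluctuations of the epidemic model of Duchamps, Foutel-Rodier and Schertzer \cite{DFS}. Each of $N\ge2$ individuals carries an independent copy $(\cP_x,X_x)$ of a pair $(\cP,X)$. The \emph{life-cycle process} $X$ is c\`adl\`ag with values in a finite set $\mathcal S$ of compartments, and $X(a)$ is the stage of the disease $a$ units of time after infection. The \emph{infection point process} $\cP$ is a point measure on $(0,\infty)$ that lists the ages at which contacts are made. The two may be dependent.

A contact made at time $t>0$ is \emph{effective} with probability $c(t)$, where the \emph{contact rate} $c\colon(0,\infty)\to[0,1]$ is measurable. An effective contact picks a uniform individual, who gets infected if still susceptible. At time $0$, individuals are infected independently with probability $I_0=1-S_0\in(0,1)$, and their ages of infection are drawn independently from a density $g$. We write
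\[
\kappa=\cP((0,\infty)),\qquad w=1+\kappa,\qquad \tau(\d a)=\EE[\cP(\d a)],\qquad R_0=\EE[\kappa].
\]
Our standing assumption is that $R_0<\infty$. In contrast with \cite{DFS}, the measure $\tau$ need not have a density or a Malthusian parameter, $\cP$ need not be simple, and $X$ may return to a compartment that it has left.

The large population limit is described by the incidence $b$, which is defined by $b(t)=I_0g(-t)$ for $t<0$ and, for $t>0$, by
\begin{equation}\label{eq:KM}
b(t)=S(t)\lambda(t),\qquad \lambda(t)=c(t)\int b(t-a)\,\tau(\d a),\qquad S(t)=S_0e^{-\Lambda(t)},
\end{equation}
where $\Lambda(t)=\int_0^t\lambda$. The function $n(t,a)=b(t-a)$ is the weak solution of the Kermack--McKendrick PDE \cite{KM}
\[
\partial_tn+\partial_an=0,\qquad n(t,0)=c(t)S(t)\int n(t,a)\,\tau(\d a),\qquad n(0,\cdot)=I_0g,
\]
and $S(t)=1-\int n(t,a)\,\d a$ is the limiting fraction of susceptibles.

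\subsection{Central limit theorem for the age structure}

Let $\sigma_x$ be the infection time of $x$, and let $S^N(t)$ be the fraction of susceptibles at time $t\in[0,\infty]$. With $p(a,i)=\P(X(a)=i)$, we measure the error made on the age structure by
\[
\cE^N(t,a,i)=\frac1N\#\{x: t-\sigma_x\ge a,\ X_x(t-\sigma_x)=i\}-\int_a^\infty n(t,u)p(u,i)\,\d u .
\]
Theorem~1 of \cite{DFS} is a law of large numbers for the age structure, in the Skorohod topology and without a rate. In \cite[Section~1.6]{DFS} the authors ask for a speed of convergence, and predict that a second moment on $\cP$ is enough for a central limit theorem.

The speed turns out to be
\begin{equation}\label{eq:eps}
\eps_N=\frac1N\,\EE\Big[\big(w_1^2+\dots+w_N^2\big)^{1/2}\Big]\ \ge\ N^{-1/2},
\end{equation}
where the $w_x$ are independent copies of $w$. Since $\eps_N\le kN^{-1/2}+\EE[w\ind{w>k}]$ for every $k$, we always have $\eps_N\to0$. Jensen's inequality gives $\eps_N\le N^{1/r-1}\EE[w^r]^{1/r}$ for $1\le r\le2$. Together with Fatou's lemma, it also gives $\sqrt N\eps_N\to\EE[w^2]^{1/2}\in[1,\infty]$.

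To follow the epidemic until its end, we need it to become subcritical. We say that condition \eqref{U} holds if there are a bounded measurable $h\ge1$ and $\rho<1$ such that
\begin{equation}\tag{U}\label{U}
S(\infty)\int c(t+a)h(t+a)\,\tau(\d a)\le\rho\,h(t)\quad\text{for all large }t.
\end{equation}
Taking $h\equiv1$, it is enough that $R_0S(\infty)\limsup_{t\to\infty}c(t)<1$. This is automatic for a nontrivial epidemic with constant $c$, see Remark~\ref{rem:U}. We call a horizon $T$ \emph{admissible} if $T<\infty$, or if $T=\infty$ and \eqref{U} holds. Finally, $J(a,a']$ denotes the number of jumps of $X$ in $(a,a']$.

\begin{theorem}\label{thm:age}
Let $T$ be admissible, and let $(t,a,i)$ range over $([0,T]\cap\RR)\times\RR_+\times\mathcal S$.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that $\sup_{t,a,i}\EE|\cE^N(t,a,i)|\le C\eps_N$ for all $N$. If $T<\infty$, then $C$ depends only on $T$ and $\tau$.
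\item If $T<\infty$, or if $X$ has a.s.\ finitely many jumps, then $\sup_{t,a,i}|\cE^N(t,a,i)|\to0$ in probability.
\item If $\EE[\kappa^2]<\infty$ and $\sup_{a\ge0}\EE J(a,a+T]<\infty$, then $\sqrt N\,\cE^N$ converges in distribution, for the uniform norm, to a continuous centered Gaussian field. Its covariance is given by \eqref{eq:cov}.
\end{enumerate}
\end{theorem}

Convergence for the uniform norm is understood as in \cite[Section~1.5]{VW}. Point (ii) contains Theorem~1 of \cite{DFS} and removes its acyclicity assumption. Under that assumption $X$ jumps fewer than $|\mathcal S|$ times, so in the setting of \cite{DFS} the only hypothesis of (iii) is the second moment. Taking a single compartment and $a=0$ gives the following consequence.

\begin{corollary}\label{cor:final}
If $\EE[\kappa^2]<\infty$ and \eqref{U} holds, then $\sqrt N(S^N-S)$ converges in distribution to a Gaussian process, uniformly on $[0,\infty]$. In particular the final size is asymptotically normal.
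\end{corollary}

\subsection{Contact tracing: fluctuations of the historical process}

The \emph{historical process} of \cite{DFS} records, for every infected individual, the infection times and the courses of infection along its whole transmission chain. We deduce Theorem~\ref{thm:age} from the same statements for this richer object, Theorems~\ref{thm:speed} and~\ref{thm:clt}. They apply to all bounded measurable statistics of the chain, such as the indicator that the backward generation time is below a given value.

The variance is expressed through an adjoint equation. Suppose that an individual infected at time $t$ contributes on average $\bar f(t)$ to some statistic. The net effect $\psi(t)$ of one more infection at time $t$ solves
\[
\psi(t)=\bar f(t)+\int (cS\psi)(t+a)\,\tau(\d a)-\int_t^\infty\psi(u)\lambda(u)\,\d u .
\]
The second term accounts for secondary cases, and the third for the loss of one susceptible. The resulting covariance involves the second moment measure of $\cP$ and the correlations between $\cP$ and $X$. As anticipated in \cite{DFS}, it is not determined by $\tau$ and $p$.

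\subsection{Optimality}

The next result shows that the speed $\eps_N$ is exact for every law of $\cP$, that the second moment is necessary, and that \eqref{U} cannot be dropped.

\begin{theorem}\label{thm:opt}\leavevmode
\begin{enumerate}[(i)]
\item Let $c\equiv1$ and $S(\infty)<S_0$. There is a constant $C$ such that, for large $N$,
\[
C^{-1}\eps_N\le\EE|S^N(\infty)-S(\infty)|\le C\eps_N .
\]
Moreover, $\sqrt N(S^N(\infty)-S(\infty))$ is tight if and only if $\EE[\kappa^2]<\infty$.
\item There is a Markovian SIR model with a smooth convergent contact rate such that $R_0S(\infty)c(\infty)=1$ and, for some $\delta>0$,
\[
\P\Big(\sup_{t\ge0}|S^N(t)-S(t)|\ge\delta/\log N\Big)\longrightarrow1 .
\]
\item There is a model with $\cP$ simple, $\tau(\d a)=R_0e^{-a}\d a$ and $c$ piecewise constant such that
\[
S(\infty)\ge0.25\qquad\text{and}\qquad\limsup_{N\to\infty}\P\big(S^N(\infty)\le0.21\big)=1 .
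\]
\end{enumerate}
\end{theorem}

The law of large numbers for the final size is proved in \cite[Section~7]{DFS} when $c$ converges. By (iii) that hypothesis cannot simply be removed, and by (ii) it does not ensure a polynomial speed uniformly in time.

\subsection{Link with literature}

\paragraph{Non-Markovian epidemic models.}
Gaussian approximations with general infectious periods go back to Wang \cite{Wang}. The closest results to ours are due to Pang and Pardoux, who treat general infectious periods \cite{PP1}, random infectivity functions \cite{PP2} and the infection-age structure \cite{PP3}. Waning immunity is added in \cite{Z1,Z2}, and a linear branching model is studied in \cite{DP}. In these works, contacts are Poissonian given a random intensity. In \cite{PP2}, for instance, this intensity is bounded by a deterministic constant and is piecewise H\"older, with conditions on the laws of its discontinuities. For bounded intensities, coupling gives errors of order $N^{-1/2}$ on compact time intervals \cite{FPPZ}.

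Theorem~\ref{thm:age} needs no Poisson structure, boundedness or regularity. It allows for a measurable contact rate, reaches $t=\infty$, and extends to transmission chains. On the other hand, some of the works above cover reinfections and the instantaneous force of infection, which we do not consider.

\paragraph{Final size.}
When $c\equiv1$, the final size does not depend on the timing of the secondary infections, and its asymptotic normality is classical \cite{ST,ML}. This reduction is not available when $c$ varies.

\paragraph{Methods.}
The proofs of \cite{DFS} look backward in time, whereas ours go forward. Drawing the targets and the courses of infection from i.i.d.\ lists is in the spirit of Sellke \cite{Sellke} and Scalia-Tomba \cite{ST}. Revealing whole lives in order of birth to obtain a martingale is an idea of Nerman \cite{Nerman}, and $\psi$ is a form of reproductive value. Lemma~\ref{lem:chain} adapts Ossiander's chaining with truncation \cite{Oss}, which was extended to martingales by Nishiyama \cite{Nis}. We give a direct proof because we control the conditional variances only down to scales that are a small negative power of $N$.

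\subsection{Further discussion}

We keep $I_0>0$ fixed. The start from a few infected individuals, treated for $c\equiv1$ in \cite{BR} and raised for general $c$ in \cite{DFS}, is not addressed here. The necessity of the second moment concerns the whole time axis, since on a finite horizon late contacts play no role. We do not claim that \eqref{U}, or the condition on the jumps of $X$, is necessary in every model.

\subsection{Outline}

Section~\ref{sec:model} constructs the model and its martingales, and Section~\ref{sec:limit} studies the limit and the adjoint equation. The speed of convergence is obtained in Section~\ref{sec:speed}. Section~\ref{sec:clt} proves the central limit theorem for the historical process and deduces Theorem~\ref{thm:age}. Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}.

\section{Description of the model}\label{sec:model}

All test functions are measurable, and $\|\cdot\|$ is the supremum norm. Constants $C$ may change from line to line and never depend on $N$.

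\subsection{Chains of infection}

Attach an independent uniform variable $\vartheta_i\in[0,1]$ to each atom $a_i$ of $\cP$. We call $\omega=(\cP,X,(\vartheta_i))$ a \emph{life}, and denote by $\pi$ its law on the space $\Omega$ of lives. Set $c=0$ on $(-\infty,0]$. For an individual infected at time $s$, the $i$-th contact is effective if $\vartheta_i<c(s+a_i)$.

The space of \emph{chains} is $E=E_0\sqcup E_+$, where
\[
E_0=(-\infty,0),\qquad E_{n+1}=(0,\infty)\times E_n\times\Omega,\qquad E_+=\bigsqcup_{n\ge1}E_n .
\]
The \emph{time} $s=s(z)$ of a chain $z$ is its first coordinate. An initially infected individual has chain $\sigma_x\in E_0$. If an individual with chain $z$ and life $\omega$ makes an effective contact at time $t$, this contact has chain $(t,z,\omega)$, and so does the individual that it infects, if any. The (normalized) historical process is
\[
H^N=\frac1N\sum_{x:\,\sigma_x<\infty}\delta_{(z_x,\omega_x)},
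\]
where $z_x$ and $\omega_x$ are the chain and the life of $x$.

We view functions of time as functions on $E$, and functions on $E$ or $\Omega$ as functions on $E\times\Omega$. For $f$ on $E\times\Omega$ and $\varphi$ on $E_+$, put
\[
\bar f(z)=\int f(z,\omega)\,\pi(\d\omega),\qquad
\varphi^\circ(z,\omega)=\sum_i\ind{\vartheta_i<c(s+a_i)}\,\varphi(s+a_i,z,\omega),
\]
and $K\varphi=\overline{\varphi^\circ}$. Thus $\varphi^\circ$ sums $\varphi$ over the effective contacts of one individual, and $|\varphi^\circ|\le\|\varphi\|\kappa$. For a function of time, $K\varphi(t)=\int(c\varphi)(t+a)\,\tau(\d a)$.

\subsection{Sequential construction}

We reveal the epidemic in discrete steps. In $N$ preliminary steps, we reveal for each individual whether it is initially infected and, if so, its infection time and its life. Let $(U_k)_{k\ge1}$ be i.i.d.\ uniform on $\{1,\dots,N\}$. At step $k\ge1$, we take the earliest unused effective contact of the individuals revealed so far, ties being broken by a fixed rule. We call its chain $z_k$ and its time $t_k$, and we reveal $U_k$. If $U_k$ is susceptible, it is infected with chain $z_k$ and its life is revealed.

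The epidemic stops after $A\le\sum_x\kappa_x$ such steps. The times $t_k$ are nondecreasing, and both $\{k\le A\}$ and $z_k$ are known before step $k$. Set
\[
L^N=\frac1N\sum_{k\le A}\delta_{z_k},\qquad\Lambda^N(t)=L^N(s\le t),\qquad\text{so that}\quad L^N(\varphi)=H^N(\varphi^\circ).
\]
For every $k\ge0$, including $k>A$, let $q_k$ be the fraction of individuals that are initially susceptible and not among $U_1,\dots,U_k$. For $1\le k\le A$ we have $S^N(t_k)\le q_{k-1}\le S^N(t_k-)$.

Each step creates at most one atom of $H^N$. Given the past, step $k\le A$ does so with probability $q_{k-1}$, and the new life has law $\pi$. Let $H_0=I_0g(-s)\,\d s\otimes\pi$ on $E_0\times\Omega$. The sum of the conditional means of the contributions to $H^N(f)$ is then
\begin{equation}\label{eq:comp}
\tH^N(f)=H_0(f)+\frac1N\sum_{k\le A}q_{k-1}\bar f(z_k).
\end{equation}
Consequently, for $|f|\le Cw$,
\[
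M^N(f)=\sqrt N\,(H^N-\tH^N)(f)
\]
is the terminal value of a martingale whose predictable quadratic variation is at most $\tH^N(f^2)$. Since $\EE\tH^N(1)=\EE H^N(1)\le1$, we also have
\begin{equation}\label{eq:mean}
\EE H^N(f)=\EE\tH^N(f)\le\|\bar f\|\qquad\text{for }f\ge0 .
\end{equation}

\subsection{Martingale estimates}

Let $(d_k)$ be martingale differences, and let $V$ be the sum of their conditional variances. We use three classical facts.
\begin{itemize}
\item Davis' inequality \cite{Davis} states that $\EE|\sum d_k|\le C\,\EE[(\sum d_k^2)^{1/2}]$ with $C$ universal. For independent $d_k$ the reverse inequality also holds, by Marcinkiewicz and Zygmund \cite[Section~10.3]{CT}.
\item Freedman's inequality \cite{Freedman} states that, if $|d_k|\le\alpha$, then
\[
\P\Big(\Big|\sum d_k\Big|\ge x,\ V\le v\Big)\le2\exp\Big(-\frac{x^2}{2(v+\alpha x)}\Big).
\]
\item For a triangular array, if $V$ tends in probability to a constant $v$ and $\sum\EE[d_k^2\ind{|d_k|>\eps}]\to0$ for all $\eps>0$, then $\sum d_k$ converges in distribution to $\mathcal N(0,v)$ \cite[Section~3.2]{HH}.
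\end{itemize}

\begin{lemma}\label{lem:davis}
If $|f|\le w$, then $\EE|(H^N-\tH^N)(f)|\le C\eps_N$. Moreover $\EE|N^{-1}\sum_x\kappa_x-R_0|\le C\eps_N$. The constant depends only on $R_0$.
\end{lemma}

\begin{proof}
The values of $f$ at the atoms of $H^N$ have sum of squares at most $\sum_xw_x^2$. The conditional means are bounded by $1+R_0$, at most $N+A$ of them are nonzero, and $\EE A\le NR_0$. By Davis' inequality and the triangle inequality in $\ell^2$, the first expectation is at most $C(\eps_N+N^{-1/2})$. The second is bounded in the same way.
\end{proof}

\section{Kermack--McKendrick equation and its adjoint}\label{sec:limit}

\subsection{The limiting historical process}

As $\tau$ is a finite measure on $(0,\infty)$, we can fix $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
(2R_0+2)\,\hat\tau\le\tfrac12,\qquad\text{where }\hat\tau=\int e^{-\gamma a}\,\tau(\d a).
\end{equation}
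Write $|b|_\gamma=\int_0^\infty e^{-\gamma t}|b(t)|\,\d t$.

\begin{lemma}
Equation \eqref{eq:KM} has a unique nonnegative locally integrable solution. It satisfies $\Lambda(\infty)\le R_0$, and thus $S(\infty)>0$.
\end{lemma}

\begin{proof}
The set of $b\ge0$ with the prescribed past and $\int_0^\infty b\le S_0$ is complete for $|\cdot|_\gamma$. It contains every solution, it is preserved by the map $b\mapsto S\lambda$, and on this set $\int\lambda\le R_0$. For two of its elements we have $|\lambda_1-\lambda_2|_\gamma\le\hat\tau|b_1-b_2|_\gamma$ and $|S_1(t)-S_2(t)|\le e^{\gamma t}|\lambda_1-\lambda_2|_\gamma$. Hence $|S_1\lambda_1-S_2\lambda_2|_\gamma\le(1+R_0)\hat\tau|b_1-b_2|_\gamma$, and the map is a contraction.
\end{proof}

Let $\beta_0=I_0g(-s)\,\d s$ on $E_0$, and define measures on $E_{n+1}$ by
\[
L_{n+1}(\varphi)=\beta_n(K\varphi),\qquad\beta_{n+1}(\varphi)=L_{n+1}(S\varphi).
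\]
Set $\beta=\sum_{n\ge0}\beta_n$, $L=\sum_{n\ge1}L_n$ and $H=\beta\otimes\pi$. By construction,
\begin{equation}\label{eq:H}
H(f)=H_0(f)+L(S\bar f),\qquad L(\varphi)=H(\varphi^\circ).
\end{equation}
The time marginals $b_n$ of the $\beta_n$ satisfy $b_{n+1}=cS\,(\tau*b_n)$. By induction $r=b-\sum b_n$ is nonnegative. It vanishes on $(-\infty,0)$ and solves $r=cS\,(\tau*r)$, so $|r|_\gamma\le\hat\tau|r|_\gamma$ and $r=0$. The time marginals of $\beta$ and $L$ are therefore $b(t)\,\d t$ and $\d\Lambda(t)$.

\begin{remark}\label{rem:U}
Suppose that $c$ has a limit $c_*$, and that for some $t\ge0$ we have $c\ge c_*$ on $(t,\infty)$ and $\Lambda(\infty)>\Lambda(t)$. If $c_*>0$, then
\[
\Lambda(\infty)-\Lambda(t)\ge c_*R_0\int_t^\infty b>c_*R_0S(\infty)\big(\Lambda(\infty)-\Lambda(t)\big).
\]
So $c_*R_0S(\infty)<1$ in all cases, and \eqref{U} holds. This covers every nonincreasing $c$ with $S(\infty)<S_0$.
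\end{remark}

Under \eqref{U}, after increasing $\rho<1$, we can find $\delta>0$ and $T_0>0$ such that
\begin{equation}\label{eq:U2}
(S(T)+\delta)\,Kh(t)\le\rho\,h(t)\qquad\text{for all }t\ge T\ge T_0 .
\end{equation}

\subsection{The adjoint equation}

For bounded $\varphi$ on $E_+$, define two functions on $E\times\Omega$ by
\[
\cT^{\pm}\varphi(z,\omega)=(S\varphi)^\circ(z,\omega)\pm L\big(\varphi\,\ind{s(\cdot)>s(z)}\big).
\]
We have $|\cT^-\varphi|\le\cT^+|\varphi|\le C\|\varphi\|w$. Let $P\varphi$ be the restriction of $\overline{\cT^+\varphi}$ to $E_+$. This is a positive kernel operator.

\begin{lemma}\label{lem:adjoint}
Under \eqref{U}, the series $G=\sum_{n\ge0}P^n$ converges in operator norm on bounded functions.
\end{lemma}

\begin{proof}
It is enough to find a bounded $h_1\ge1$ and $\rho_1<1$ with $Ph_1\le\rho_1h_1$. Choose $T\ge T_0$ such that $\rho_1=\rho+\|h\|(\Lambda(\infty)-\Lambda(T))<1$, and let $h_1(t)=h(t)e^{k(T+1-t)^+}$. The exponential factor is nonincreasing, so \eqref{eq:U2} gives $Ph_1(t)\le\rho_1h_1(t)$ for $t\ge T$. For $t<T$,
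\[
\frac{Ph_1(t)}{h_1(t)}\le\|h\|\int e^{-k(a\wedge1)}\,\tau(\d a)+\|h\|\int_t^\infty e^{-k((u-t)\wedge1)}\,\d\Lambda(u).
\]
Since $\Lambda$ is bounded and uniformly continuous, the right-hand side tends to $0$ uniformly in $t$ as $k\to\infty$.
\end{proof}

Hence, for $|f|\le Cw$, the \emph{adjoint equation}
\begin{equation}\label{eq:adjoint}
\psi=\bar f+\overline{\cT^-\psi}\qquad\text{on }E_+
\end{equation}
has a unique bounded solution $\psi_f$, given by a Neumann series, and $|\psi_f|\le G|\bar f|$. We define the linear maps
\[
\Phi f=f+\cT^-\psi_f,\qquad\Phi^+f=f+\cT^+G\bar f .
\]
The map $\Phi^+$ is positive, $|\Phi f|\le\Phi^+|f|\le Cw$, and $\overline{\Phi f}=\psi_f$ on $E_+$.

\section{Speed of convergence}\label{sec:speed}

\begin{theorem}\label{thm:speed}
Let $T$ be admissible. There is a constant $C$ such that
\[
\EE|H^N(f)-H(f)|\le C\eps_N\qquad\text{whenever }|f|\le w\ind{s\le T}.
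\]
If $T<\infty$, then $C$ depends only on $T$ and $\tau$.
\end{theorem}

The nonlinearity enters through
\[
Q(r,t)=\frac1N\sum_{k\le A:\ r<t_k\le t}|q_{k-1}-S(t_k)|,\qquad0\le r<t\le\infty .
\]
Indeed, by \eqref{eq:comp} and \eqref{eq:H}, $(\tH^N-H)(f)$ depends only on the restriction of $\bar f$ to $E_+$. If this restriction vanishes outside $\{r<s\le t\}$, then
\begin{equation}\label{eq:drift}
|(\tH^N-H)(f)|\le|(L^N-L)(S\bar f)|+\|\bar f\|\,Q(r,t).
\end{equation}
The sum $Q$ evaluates the error at the random times $t_k$. The next lemma replaces them by deterministic times, by computing the area between the graphs of $\Lambda^N$ and $\Lambda$ in two ways. Let $D=\Lambda^N-\Lambda$.

\begin{lemma}\label{lem:area}
There is a random variable $O^N$ with $\EE O^N\le CN^{-1/2}$, where $C$ is universal, such that
\[
Q(r,t)\le O^N+\int_r^t|D|\,\d\Lambda+\big(\Lambda^N(t)-\Lambda^N(r)\big)\min\big(1,|D(r)|+|D(t)|\big).
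\]
\end{lemma}

\begin{proof}
Set $O^N=\int_0^\infty|q_{\lceil Nv\rceil-1}-S_0e^{-v}|\,\d v$. The variable $Nq_k$ is a sum of $N$ indicators with mean $S_0(1-1/N)^k$. They are negatively correlated because $1-2/N\le(1-1/N)^2$. Thus $\Var(q_k)\le e^{-k/N}/N$. Since $\int_0^\infty|(1-1/N)^{\lceil Nv\rceil-1}-e^{-v}|\,\d v\le C/N$, the bound on $\EE O^N$ follows.

For $v\in(\Lambda^N(r),\Lambda^N(t)]$, write $t(v)=t_{\lceil Nv\rceil}\in(r,t]$, and let $v'$ be the point of $[\Lambda(r),\Lambda(t)]$ closest to $v$. Then $|v-v'|\le|D(r)|+|D(t)|$. As $S=S_0e^{-\Lambda}$,
\[
Q(r,t)\le O^N+\int_{\Lambda^N(r)}^{\Lambda^N(t)}\Big(\min(1,|v-v'|)+|v'-\Lambda(t(v))|\Big)\,\d v .
\]
The sets $\{u\in(r,t):\Lambda(u)<v\}$ and $\{u\in(r,t):\Lambda^N(u)<v\}=(r,t(v))$ are nested intervals. Their $\d\Lambda$-measures are $v'-\Lambda(r)$ and $\Lambda(t(v))-\Lambda(r)$. Therefore
\[
|v'-\Lambda(t(v))|=\int_r^t\big|\ind{\Lambda(u)<v}-\ind{\Lambda^N(u)<v}\big|\,\d\Lambda(u),
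\]
and the integral of this quantity over $v$ is at most $\int_r^t|D|\,\d\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
\textbf{Step 1. Finite horizon.} In this step constants depend only on $R_0$. For $t\le\infty$ let
\[
d(t)=\sup\big\{\EE|(L^N-L)(\varphi)|:\ |\varphi|\le\ind{s\le t}\big\}\le2R_0 .
\]
This function is nondecreasing, and $\EE|D(u)|\le d(t)$ for $u\le t$. Note that
\[
\Lambda^N(t)\min(1,|D(t)|)\le(R_0+|D(t)|)\min(1,|D(t)|)\le(R_0+1)|D(t)| .
\]
Lemma~\ref{lem:area} and \eqref{eq:drift} then give, for $|\bar f|\le\ind{s\le t}$,
\begin{equation}\label{eq:step1}
\begin{aligned}
\EE Q(0,t)&\le C\eps_N+(2R_0+1)\,d(t),\\
\EE|(\tH^N-H)(f)|&\le C\eps_N+(2R_0+2)\,d(t).
\end{aligned}
\end{equation}
For any bounded $\varphi$ we have
\begin{equation}\label{eq:split}
(L^N-L)(\varphi)=(H^N-\tH^N)(\varphi^\circ)+(\tH^N-H)(K\varphi).
\end{equation}
If $|\varphi|\le\ind{s\le t}$ with $t<\infty$, then $|K\varphi|\le\tau((0,t-s])$. So we can write $K\varphi=\int\varphi_1\ind{s\le t-a}\,\tau(\d a)$ for some $\varphi_1$ with $|\varphi_1|\le1$. Lemma~\ref{lem:davis} and \eqref{eq:step1} yield
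\[
d(t)\le C\eps_N+(2R_0+2)\int_{(0,t)}d(t-a)\,\tau(\d a).
\]
Multiplying by $e^{-\gamma t}$, taking the supremum over $t$ and using \eqref{eq:gamma}, we get $d(t)\le Ce^{\gamma t}\eps_N$. By \eqref{eq:step1} and Lemma~\ref{lem:davis}, the theorem holds for finite horizons.

\medskip\noindent
\textbf{Step 2. Late contacts are rare.} Assume \eqref{U}. From now on $T\ge T_0$ is a finite time, to be chosen, on which $C$ may depend. Let $h_T=h\ind{s>T}$, $V=L^N(h_T)$ and $v=L(h_T)$. We have
\[
V=(H^N-\tH^N)(h_T^\circ)+\tH^N(\ind{s\le T}Kh_T)+\frac1N\sum_{k\le A:\ t_k>T}q_{k-1}Kh(t_k).
\]
Since $H(\ind{s\le T}Kh_T)\le v$, Lemma~\ref{lem:davis} and Step~1 bound the first two terms by $v+Z$, where $Z\ge0$ and $\EE Z\le C\eps_N$. On $\{S^N(T)\le S(T)+\delta\}$, the last term is at most $\rho V$ by \eqref{eq:U2}. Put $\theta=(v+1/T)/(1-\rho)$, which tends to $0$ as $T\to\infty$. By Markov's inequality,
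\[
\P(V>\theta)\le\P(S^N(T)>S(T)+\delta)+\P(Z>1/T)\le C\eps_N .
\]
As $\Lambda^N(\infty)\le N^{-1}\sum_x\kappa_x$, the second part of Lemma~\ref{lem:davis} gives
\begin{equation}\label{eq:bad}
\EE[\Lambda^N(\infty)\ind{V>\theta}]\le R_0\P(V>\theta)+C\eps_N\le C\eps_N .
\end{equation}

\medskip\noindent
\textbf{Step 3. Infinite horizon.} Let $d_*=\sup\{\EE|(L^N-L)(\varphi)|:|\varphi|\le h_T\}$, which is finite. Then $d(\infty)\le d(T)+d_*\le C\eps_N+d_*$. We have $\Lambda(\infty)-\Lambda(T)\le\theta$ and $\Lambda^N(\infty)-\Lambda^N(T)\le V$. Lemma~\ref{lem:area} and \eqref{eq:bad} thus imply
\[
\EE Q(T,\infty)\le C\eps_N+2\theta d_* .
\]
Take $|\varphi|\le h_T$ in \eqref{eq:split}. The martingale term and the part of $K\varphi$ on $\{s\le T\}$ contribute at most $C\eps_N$. On $\{s>T\}$ we have $|SK\varphi|\le\rho h_T$ and $|K\varphi|\le R_0\|h\|$. By \eqref{eq:drift},
\[
d_*\le C\eps_N+\rho d_*+2R_0\|h\|\theta d_* .
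\]
Choosing $T$ such that $2R_0\|h\|\theta<1-\rho$, we obtain $d(\infty)\le C\eps_N$. We conclude by \eqref{eq:step1} with $t=\infty$ and Lemma~\ref{lem:davis}.
\end{proof}

We record that, under \eqref{U}, the proof has given
\begin{equation}\label{eq:all}
\begin{gathered}
\EE|(L^N-L)(\varphi)|\le C\|\varphi\|\eps_N,\qquad\EE|(\tH^N-H)(f)|\le C\|\bar f\|\eps_N,\\
\EE Q(0,\infty)\le C\eps_N .
\end{gathered}
\end{equation}

\section{Fluctuations of the historical process}\label{sec:clt}

A \emph{bracket} $[l,u]$ is the set of functions lying between $l$ and $u$. Its size for a given norm is the norm of $u-l$.

\begin{definition}
A class $\cF$ of functions from $E\times\Omega$ to $[0,1]$ is \emph{polynomial} if, for every finite measure $m\ll\beta$ on $E$, there is $d$ such that for all $\eps\le1/2$ the class is covered by at most $\eps^{-d}$ brackets of $L^1(m\otimes\pi)$-size at most $\eps$.
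\end{definition}

\begin{theorem}[Central limit theorem for the historical process]\label{thm:clt}
Assume \eqref{U} and $\EE[\kappa^2]<\infty$, and let $\eta^N=\sqrt N(H^N-H)$.
\begin{enumerate}[(i)]
\item On functions $f$ with $f/w$ bounded, the finite-dimensional marginals of $\eta^N$ converge to those of a centered Gaussian field $\eta$ with covariance
\begin{equation}\label{eq:cov}
\Gamma(f,f')=H(\Phi f\,\Phi f')-H_0(\Phi f)H_0(\Phi f')-L(S^2\psi_f\psi_{f'}).
\end{equation}
\item For any polynomial class $\cF$, $\eta^N$ converges in distribution in $\ell^\infty(\cF)$ to a tight version of $\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:finite}
The contact rate $c\one_{(0,T]}$ always satisfies \eqref{U}, and it gives the same epidemic as $c$ up to time $T$. For functions vanishing on $\{s>T\}$, the theorem therefore holds for every measurable $c$, with $\Gamma$ computed from $c\one_{(0,T]}$.
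\end{remark}

The assumptions of the theorem are in force until the end of its proof.

\subsection{Linearization}

For $t\in[0,\infty]$ let $\one_t=\ind{s\le t}$, and set
\[
\xi(t)=\sqrt N(S^N(t)-S(t))=-\eta^N(\one_t),\qquad\xi_k=\sqrt N(q_{k-1}-S(t_k)).
\]
Note that $\xi_k$ lies between $\xi(t_k)$ and $\xi(t_k-)$, and that $\|\xi\|\le\sqrt N$. Define the remainder
\[
\cR^N(\varphi)=\frac1N\sum_{k\le A}\xi_k\varphi(z_k)-L(\xi\varphi).
\]

\begin{lemma}\label{lem:linear}
If $f/w$ is bounded, then $\eta^N(f)=M^N(\Phi f)+\cR^N(\psi_f)$.
\end{lemma}

\begin{proof}
Let $F=\Phi f$ and $\psi=\psi_f$, so that $\bar F=\psi$ on $E_+$. By \eqref{eq:comp} and \eqref{eq:H},
\[
\eta^N(F)=M^N(F)+\sqrt N(L^N-L)(S\psi)+L(\xi\psi)+\cR^N(\psi).
\]
The second term equals $\eta^N((S\psi)^\circ)$. By Fubini's theorem and the continuity of $\Lambda$, the third equals $-\eta^N\big(z\mapsto L(\psi\ind{s(\cdot)>s(z)})\big)$. Their sum is $\eta^N(\cT^-\psi)=\eta^N(F)-\eta^N(f)$.
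\end{proof}

\subsection{The martingale term}

\begin{lemma}\label{lem:fdd}
If $f/w$ is bounded, then $M^N(\Phi f)$ converges in distribution to $\mathcal N(0,\Gamma(f,f))$.
\end{lemma}

\begin{proof}
Let $F=\Phi f$. With probability tending to one $A\le(R_0+1)N$, so we may stop the martingale at that step. The predictable quadratic variation of $M^N(F)$ is
\[
H_0(F^2)-H_0(F)^2+\frac1N\sum_{k\le A}\Big(q_{k-1}\overline{F^2}(z_k)-q_{k-1}^2\psi_f(z_k)^2\Big).
\]
The function $\overline{F^2}$ is bounded because $|F|\le Cw$. By \eqref{eq:all}, we can replace $q_{k-1}$ by $S(t_k)$ and then $L^N$ by $L$, so the limit in probability is $\Gamma(f,f)$. The conditional means of the values of $F$ are bounded. Hence, for large $N$, the Lindeberg sum is at most $4\,\EE H^N(F^2\ind{|F|>\eps\sqrt N/2})$. This tends to $0$ by \eqref{eq:mean}, since $\EE[w^2]<\infty$.
\end{proof}

We now fix a polynomial class $\cF$ and choose brackets adapted to $\Phi$. For $|f|\le1$ set
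\[
\|f\|_*=H(w\,\Phi^+|f|)=H(w|f|)+m_1\big(\overline{|f|}\big),\qquad\text{where }m_1(\varphi)=H(w\,\cT^+G\varphi).
\]
The measure $m_1$ on $E_+$ is finite because $\EE[w^2]<\infty$. It is absolutely continuous with respect to $\beta$. Indeed, if $\varphi\ge0$ vanishes $\beta$-a.e., then $H(\varphi^\circ)=L(\varphi)=0$. So $\cT^+\varphi=0$ $H$-a.e.\ and $P\varphi=0$ $\beta$-a.e., and we can iterate. With $m=\beta+m_1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:star}
\|f\|_*\le C\,(m\otimes\pi)(|f|)^{1/2}.
\end{equation}
Thus, for some $d$ and all $j\ge1$, $\cF$ is covered by at most $2^{dj}$ brackets of $\|\cdot\|_*$-size at most $2^{-j}$, with endpoints valued in $[0,1]$. We call them the brackets of level $j$, and we assign one of them to each $f$.

We adjoin the functions $\one_t$, $t\in[0,\infty]$, to $\cF$ as new indices. The map $t\mapsto\|\one_t\|_*$ is continuous and nondecreasing. So there are nested partitions of $[0,\infty]$ into at most $C2^j$ intervals $(r,r']$, the first of which also contains $0$, with $\|\one_{r'}-\one_r\|_*\le2^{-j}$. To $\one_t$ we assign the bracket $[\one_r,\one_{r'}]$ of its interval, and we increase $d$ accordingly.

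For $f\in\cF$, let $[l_j,u_j]$ be the intersection of its brackets of levels $1,\dots,j$, and let $\Delta_j=u_j-l_j$. We omit the dependence on $f$. As $f$ varies, the sequence $(l_i,u_i)_{i\le j}$ takes at most $2^{dj^2}$ values. With $j_2=\lceil\log_2N\rceil$, define
\[
\Xi^N_j=\max_{f\in\cF}\ \max_{v\in\{l_{j_2},u_{j_2}\}}\big|M^N\big(\Phi(v-l_j)\big)\big| .
\]

\begin{lemma}\label{lem:chain}
For every $\eps>0$, $\lim_{j\to\infty}\limsup_{N\to\infty}\P(\Xi^N_j>\eps)=0$.
\end{lemma}

\begin{proof}
Let $j_1=\lfloor\log_2N/(4d+4)\rfloor$. Fix $j$ and take $N$ so large that $j<j_1$. Constants do not depend on the levels or on $f$.

\medskip\noindent
\textbf{Step 1. Conditional variances.} Let $\Theta_i=\Phi^+\Delta_i$, so that $\Theta_{i+1}\le\Theta_i\le Cw$. Consider the event
\[
\mathcal G=\big\{\tH^N(w\Theta_i)\le2^{1-i}\text{ for all }i\le j_1\text{ and }f\in\cF\big\}.
\]
Each $\Delta_i$ is bounded by the width $\Delta$ of one of the at most $2^{di}$ brackets of level $i$. For such a width, $H(w\Phi^+\Delta)\le2^{-i}$ and $\overline{w\Phi^+\Delta}\le C$. By \eqref{eq:all} and Markov's inequality,
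\[
\P(\mathcal G^c)\le C\sum_{i\le j_1}2^{(d+1)i}N^{-1/2}\le CN^{-1/4}.
\]

\medskip\noindent
\textbf{Step 2. Truncation.} Let $\alpha_i=\sqrt N2^{-i/2}$ and $F_i=\Phi(v-l_i)$. Both $F_i$ and $F_i-F_{i+1}=\Phi(l_{i+1}-l_i)$ are bounded in absolute value by $\Theta_i$. By telescoping,
\begin{multline}\label{eq:tele}
F_j=F_j\ind{w>\alpha_j}+\sum_{i=j}^{j_1-1}F_{i+1}\ind{\alpha_{i+1}<w\le\alpha_i}\\
+\sum_{i=j}^{j_1-1}(F_i-F_{i+1})\ind{w\le\alpha_i}+F_{j_1}\ind{w\le\alpha_{j_1}}.
\end{multline}
We apply $M^N$ to each term. Whenever $|F|\le\Theta$, we have
\begin{equation}\label{eq:dom}
|M^N(F)|\le\sqrt N(H^N+\tH^N)(\Theta)=M^N(\Theta)+2\sqrt N\tH^N(\Theta).
\end{equation}
For the first term of \eqref{eq:tele}, take $\Theta=Cw\ind{w>\alpha_j}$, which does not depend on $f$. By \eqref{eq:mean}, the resulting bound has mean at most $C2^{j/2}\EE[w^2\ind{w>\alpha_j}]$, which tends to $0$ as $N\to\infty$. For the $i$-th term of the first sum, take $\Theta=\Theta_i\ind{\alpha_{i+1}<w\le\alpha_i}$. On $\mathcal G$,
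\[
\sqrt N\tH^N(\Theta)\le\sqrt N\,\tH^N(w\Theta_i)/\alpha_{i+1}\le C2^{-i/2}.
\]

\medskip\noindent
\textbf{Step 3. Union bound.} It remains to control $M^N$ on the following families $\mathcal L_i$. For $j\le i<j_1$, the family $\mathcal L_i$ consists of the functions $\Theta_i\ind{\alpha_{i+1}<w\le\alpha_i}$ and $\Phi(l_{i+1}-l_i)\ind{w\le\alpha_i}$. The family $\mathcal L_{j_1}$ consists of the functions $F_{j_1}\ind{w\le\alpha_{j_1}}$. Each $\mathcal L_i$ has at most $e^{Ci^2}$ elements; for $i=j_1$ this holds because $j_2\le Cj_1$.

Any $F\in\mathcal L_i$ satisfies $|F|\le\Theta_i\ind{w\le\alpha_i}\le C\alpha_i$. So the increments of $M^N(F)$ are bounded by $C2^{-i/2}$. On $\mathcal G$, its predictable quadratic variation is at most $C\tH^N(w\Theta_i)\le C2^{-i}$. Freedman's inequality gives
\[
\P\Big(\mathcal G,\ \max_{F\in\mathcal L_i}|M^N(F)|>i^32^{-i/2}\Big)\le2\exp(Ci^2-i^3/C).
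\]
Apart from the first term of \eqref{eq:tele}, the total contribution to $\Xi^N_j$ is therefore at most $C\sum_{i\ge j}i^32^{-i/2}$, outside an event of probability at most $\P(\mathcal G^c)+2\sum_{i\ge j}\exp(Ci^2-i^3/C)$. Both series tend to $0$ as $j\to\infty$.
\end{proof}

\subsection{The remainder}

The remainder is small if $\xi$ is equicontinuous, while the equicontinuity of $\xi$ requires a bound on the remainder. We prove the two facts together.

\begin{lemma}\label{lem:rem}
For every bounded $\varphi$, $\cR^N(\varphi)\to0$ in probability. Moreover, there are random variables $\Upsilon^N_j$ that bound $\sup_{f\in\cF}|\eta^N(f-l_j)|$ for large $N$, and such that $\lim_j\limsup_N\P(\Upsilon^N_j>\eps)=0$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Here $o_\P(1)$ refers to $N\to\infty$ with $j$ and $\varphi$ fixed, and $C$ does not depend on $j$.

We have $l_{j_2}\le f\le u_{j_2}$ and $H(\Delta_{j_2})\le1/N$. Since $H^N$ and $H$ are positive measures,
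\[
\eta^N(l_{j_2})-N^{-1/2}\le\eta^N(f)\le\eta^N(u_{j_2})+N^{-1/2}.
\]
For $v\in\{l_{j_2},u_{j_2}\}$ and $j\le j_2$ we have $|\psi_{v-l_j}|\le G\bar\Delta_j$. By Lemma~\ref{lem:linear}, we can take
\[
\Upsilon^N_j=\Xi^N_j+\|\xi\|\max_{f\in\cF}(L^N+L)(G\bar\Delta_j)+N^{-1/2}.
\]
The maximum is over finitely many functions, and
\[
S(\infty)L(G\bar\Delta_j)\le H\big((SG\bar\Delta_j)^\circ\big)\le\|\Delta_j\|_*\le2^{-j}.
\]
Hence \eqref{eq:all} gives
\begin{equation}\label{eq:ups}
\Upsilon^N_j\le\Xi^N_j+\big(C2^{-j}+o_\P(1)\big)\|\xi\|+N^{-1/2}.
\end{equation}

Let $(r,r']$ be an interval of the partition of level $j$. The functions $\one_t$ with $t\in(r,r']$ share the same $l_j$. So $\xi(t)$ and $\xi_k$ are within $2\Upsilon^N_j$ of $\xi(r')$ whenever $t$ and $t_k$ belong to $(r,r']$. Summing over the intervals,
\begin{equation}\label{eq:rem}
\begin{aligned}
|\cR^N(\varphi)|&\le2\Upsilon^N_j\|\varphi\|(L^N+L)(1)+\|\xi\|\sum_{(r,r']}\big|(L^N-L)(\varphi\ind{r<s\le r'})\big|\\
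&\le\big(C+o_\P(1)\big)\|\varphi\|\Upsilon^N_j+o_\P(1)\|\xi\| .
\end{aligned}
\end{equation}

Now $\|\xi\|\le\max_f|\eta^N(l_j)|+\Upsilon^N_j$. We apply Lemma~\ref{lem:linear} and \eqref{eq:rem} to the finitely many functions $l_j$, for which $\|\psi_{l_j}\|\le\|G1\|$, and we insert \eqref{eq:ups}. This yields
\[
\|\xi\|\le\max_f|M^N(\Phi l_j)|+\big(C+o_\P(1)\big)(\Xi^N_j+1)+\big(C2^{-j}+o_\P(1)\big)\|\xi\| .
\]
For each large enough $j$, the last term can be absorbed in the left-hand side with probability tending to one. The maximum is tight by Lemma~\ref{lem:fdd}, and therefore
\[
\lim_{x\to\infty}\limsup_N\P(\|\xi\|>x)\le\limsup_N\P(\Xi^N_j>1).
\]
Letting $j\to\infty$, Lemma~\ref{lem:chain} shows that $\|\xi\|$ is tight. The claim on $\Upsilon^N_j$ now follows from \eqref{eq:ups}. The claim on $\cR^N(\varphi)$ follows from \eqref{eq:rem}, by letting $N\to\infty$ and then $j\to\infty$.
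\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Lemma~\ref{lem:rem} applies in particular to the class made of the $\one_t$ alone. Point (i) then follows from Lemmas~\ref{lem:linear} and~\ref{lem:fdd}, by linearity and the Cram\'er--Wold device.

For (ii), partition $\cF$ into finitely many parts according to the value of $l_j$. On each part the oscillation of $\eta^N$ is at most $2\Upsilon^N_j$. Finite-dimensional convergence, together with the existence of finite partitions on which the oscillation is asymptotically arbitrarily small in probability, implies convergence in $\ell^\infty(\cF)$ to a tight limit \cite[Theorems~1.5.4 and~1.5.6]{VW}.
\end{proof}

\subsection{Application to the age structure}

\begin{proof}[Proof of Theorem~\ref{thm:age}]
Let $\chi_{t,i}=\ind{s\le t,\,X(t-s)=i}$ and $f_{t,a,i}=\ind{s\le t-a}\chi_{t,i}$. The time marginal of $\beta$ is $b$, so $\cE^N(t,a,i)=(H^N-H)(f_{t,a,i})$. Point (i) is thus a case of Theorem~\ref{thm:speed}.

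Let $m\ll\beta$ be finite, and note that its time marginal has no atom. For each $k$, the functions $\ind{s\le u}$ are covered by $k$ brackets of $L^1(m\otimes\pi)$-size $C/k$. Brackets with values in $[0,1]$ can be multiplied, and their sizes then at most add up. It is therefore enough to cover the $\chi_{t,i}$.

Let $J_t(z,\omega)$ be the number of times in $(0,t]$ at which the individual is infected or changes compartment. Then $J_T\le1+J(s^-,s^-+T]$, where $s^-=\max(-s,0)$, and
\[
|\chi_{t,i}-\chi_{r,i}|\le J_{r'}-J_r\qquad\text{for }r\le t\le r'.
\]
Under the assumption of (iii), the nondecreasing map $t\mapsto(m\otimes\pi)(J_t)$ is bounded on $[0,T]$. It is continuous because, for given $t$ and $\omega$, only countably many values of $s$ produce a jump at time $t$. We can thus cut $[0,T]$ into $k$ intervals that yield brackets of size $C/k$, and the class $\{f_{t,a,i}\}$ is polynomial. Theorem~\ref{thm:clt} and Remark~\ref{rem:finite} give the convergence in (iii).

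The paths of a tight Gaussian element of $\ell^\infty(\cF)$ are a.s.\ continuous for its standard deviation semimetric \cite[Example~1.5.10]{VW}. For $|f|\le1$ we have $\Gamma(f,f)\le H((\Phi f)^2)\le C\|f\|_*$. By \eqref{eq:star} and dominated convergence, $(t,a)\mapsto f_{t,a,i}$ is continuous for $\|\cdot\|_*$. The limit field is therefore continuous.

In (ii) we only know that $J_T<\infty$ a.e. We replace the bound $J_{r'}-J_r$ by $J_{r'}\wedge\ell-J_r\wedge\ell+\ind{J_T>\ell}$ with $\ell$ large. For every $\eps>0$, this gives finitely many brackets of $L^1(H)$-size $\eps$, which vanish on $\{s>T\}$. Then $\sup|\cE^N|$ is at most $\eps$ plus the maximum of $|H^N-H|$ over their endpoints, and this maximum tends to $0$ by Theorem~\ref{thm:speed}.
\end{proof}

\section{Optimality of the assumptions}\label{sec:opt}

\subsection{Exact speed and necessity of the second moment}

Let $c\equiv1$ and $S_\infty=S(\infty)<S_0$. By Remark~\ref{rem:U}, $R_0S_\infty<1$ and \eqref{U} holds. Put $C_*=S_\infty/(1-R_0S_\infty)$. Since $\d(1/S)=\d\Lambda/S$, the solution of \eqref{eq:adjoint} for $f=1$ is $\psi=C_*/S$, and $\Phi1=C_*(1^\circ-R_0+1/S(s\vee0))$. The asymptotic variance of the final size is thus
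\begin{equation}\label{eq:var}
\Gamma(1,1)=C_*^2\Big(v_0+(S_0-S_\infty)\Var(\kappa)+\int_0^\infty\Big(\frac1S-1\Big)\,\d\Lambda\Big)>0,
\end{equation}
where $v_0=H_0(F^2)-H_0(F)^2\ge0$, with $F=1^\circ-R_0+1/S_0$, comes from the initial condition.

\begin{proof}[Proof of Theorem~\ref{thm:opt} (i)]
Let $r_N=\EE|S^N(\infty)-S_\infty|$. The upper bound is Theorem~\ref{thm:speed}. If $\EE[\kappa^2]<\infty$, then tightness and the lower bound follow from Theorem~\ref{thm:clt} and \eqref{eq:var}. From now on $\EE[\kappa^2]=\infty$, so that $\sqrt N\eps_N\to\infty$.

We may draw the lives of the successive newly infected individuals from an i.i.d.\ list. Let $\kappa'_1,\kappa'_2,\dots$ be their numbers of contacts. Let $B=N(q_0-S^N(\infty))$ be the number of new infections, and let $A_0$ be the number of effective contacts of the initially infected. Then $A=A_0+\sum_{j\le B}\kappa'_j$. Set
\[
n=\lfloor N(S_0-S_\infty)\rfloor,\qquad W=A_0+\sum_{j\le n}\kappa'_j-N\Lambda(\infty).
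\]
The terms of $W$ are independent, and $|\EE W|\le R_0$ by \eqref{eq:H}. Moreover,
\begin{equation}\label{eq:wald}
|A-N\Lambda(\infty)-W|=\sum_{B\wedge n<j\le B\vee n}\kappa'_j .
\end{equation}
The event $\{B\ge j\}$ is independent of $\kappa'_j$, so this sum has mean $R_0\EE|B-n|\le C(Nr_N+\sqrt N)$.

The process $q_k(1-1/N)^{-k}$ is a martingale, and $\Var(q_k)\le1/N$. By Doob's inequality, $O_*=\max_{k\le(R_0+1)N}|q_k-S_0e^{-k/N}|$ has mean at most $CN^{-1/2}$. Since $S^N(\infty)=q_A$ and $S_\infty=S_0e^{-\Lambda(\infty)}$,
\begin{equation}\label{eq:A}
|A/N-\Lambda(\infty)|\le C\big(|S^N(\infty)-S_\infty|+O_*\big)\qquad\text{on }\{A\le(R_0+1)N\}.
\end{equation}
Outside this event $A>N\Lambda(\infty)$. So \eqref{eq:wald} and \eqref{eq:A} control the negative part of $W$, and
\[
\EE|W|\le2\,\EE W^-+R_0\le C(Nr_N+\sqrt N).
\]
On the other hand, the inequalities of Jensen and of Marcinkiewicz and Zygmund give
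\[
\EE|W|+R_0\ge\EE\Big|\sum_{j\le n}(\kappa'_j-R_0)\Big|\ge C^{-1}\big(n\eps_n-(1+R_0)\sqrt n\big).
\]
By subadditivity $N\eps_N\le\lceil N/n\rceil\,n\eps_n$. Hence $\eps_N\le C(r_N+N^{-1/2})$, which proves the lower bound.

Suppose now that $\sqrt N(S^N(\infty)-S_\infty)$ is tight. Then so is $(B-n)/\sqrt N$, and \eqref{eq:wald} and \eqref{eq:A} show that $W/\sqrt N$ is tight. Let $\phi$ be the characteristic function of $\kappa$. For some $u>0$ and all $N$ we then have $|\phi(u/\sqrt N)|^n\ge1/2$. With $\kappa'$ an independent copy of $\kappa$, this implies
\[
N\,\EE\big[1-\cos\big(u(\kappa-\kappa')/\sqrt N\big)\big]=N\big(1-|\phi(u/\sqrt N)|^2\big)\le C .
\]
Fatou's lemma gives $\EE[(\kappa-\kappa')^2]<\infty$, a contradiction.
\end{proof}

\subsection{Two counterexamples at infinite horizon}

In both examples $g(a)=e^{-a}$ and $\tau(\d a)=Re^{-a}\,\d a$. In terms of $I(t)=\int_0^\infty b(t-a)e^{-a}\,\d a$, equation \eqref{eq:KM} becomes
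\begin{equation}\label{eq:ode}
S'=-RcSI,\qquad I'=RcSI-I,\qquad S(0)=S_0,\quad I(0)=I_0/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:opt} (ii)]
Let $\cP$ be a Poisson process of rate $R=2$, stopped after a standard exponential infectious period, and let $I_0=1/20$. We prescribe
\[
I(t)=\frac{2e^2I_0}{(e^2+t)\log^2(e^2+t)},\qquad S(t)=S_0-\int_0^t(I+I'),\qquad c=\frac{1+I'/I}{2S}.
\]
We have $-2e^{-2}\le I'/I<0$ and $I'/I\to0$. Also $\int_0^\infty I=e^2I_0<0.4$, so $S>1/2$. Thus $c$ is smooth, takes values in $(0,1)$ and tends to $1/(2S(\infty))$, and \eqref{eq:ode} holds. Moreover $S(t)-S(\infty)\sim2e^2I_0/\log t$.

In the stochastic model, no infection occurs after the sum of the $N$ infectious periods. With probability tending to one, $S^N$ is therefore constant on $[2N,\infty)$. On this event $\sup_t|S^N(t)-S(t)|\ge(S(2N)-S(\infty))/2$.
\end{proof}

The last example combines two effects. A finite population contains none of the rarest superspreaders, so it behaves as if $R_0$ were slightly smaller. Well-timed lockdowns then turn this small difference into an additional wave.

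\begin{proof}[Proof of Theorem~\ref{thm:opt} (iii)]
Let $I_0=1/2$, and treat $R$ as a parameter. By \eqref{eq:ode}, the functions $x_R=RS$ and $y_R=RI$ solve
\[
x'=-cxy,\qquad y'=(cx-1)y,\qquad(x,y)(0)=(R/2,R/4).
\]

\medskip\noindent
\textbf{Step 1. One lockdown.} Suppose that $c$ is defined up to time $T$, and that $2<x_R(T)<x_{R'}(T)$. Choose $\nu$ with $x_R(T)-1<\nu<x_{R'}(T)-1$. Set $c=0$ for a duration $\nu\ell$, then $c=1$ for a duration $\ell$, and let $T'=T+(\nu+1)\ell$. We claim that, as $\ell\to\infty$,
\begin{equation}\label{eq:lock}
x_R(T')\to x_R(T),\qquad\partial_Rx_R(T')\to\partial_Rx_R(T),\qquad x_{R'}(T')\le2\text{ eventually}.
\end{equation}

The lockdown leaves $x$ unchanged and multiplies $y$ by $e^{-\nu\ell}$. After it, $y_R\le y_*=y_R(T)e^{-(\nu+1-x_R(T))\ell}$ until time $T'$. As $y_*$ is exponentially small, the first claim follows.

The derivatives $\dot x=\partial_Rx_R$ and $\zeta=\partial_R\log y_R$ solve $\dot x'=-cy(\dot x+x\zeta)$ and $\zeta'=c\dot x$. With $M=\sup_{[T,T']}|\dot x|$, we get
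\[
\sup_{[T,T']}|\dot x-\dot x(T)|\le\ell y_*\big(M+x_R(T)(|\zeta(T)|+\ell M)\big).
\]
Hence $M$ stays bounded, and the second claim follows.

For the third, write $(x,y)=(x_{R'},y_{R'})$ and choose $\delta>0$ with $\nu'=x(T)-\delta-1>\nu>1$. After the lockdown, $y$ grows at rate at least $\nu'$ as long as $x\ge x(T)-\delta$. But $x+y$ is nonincreasing, so $x$ has dropped by $\delta$ within a time $\nu\ell/\nu'+O(1)$ of the reopening. As long as $x\ge2$ we have $y'\ge-x'/2$. So after this drop $y\ge\delta/2$ and $x'\le-\delta$, until $x$ reaches $2$. This takes a further time $O(1)$, which proves \eqref{eq:lock}.

\medskip\noindent
\textbf{Step 2. The contact rate.} Apply Step~1 with $T=0$, $R=10$ and $R'=12$. We obtain $T_0$ with $x_{10}(T_0)>4$ and $x_{12}(T_0)\le2$. By the mean value theorem, there is $R_0\in(10,12)$ such that
\begin{equation}\label{eq:induc}
x_{R_0}(T_k)>3,\qquad\partial_Rx_R(T_k)\big|_{R=R_0}<0
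\end{equation}
holds for $k=0$. Set $r_0=10$. Given \eqref{eq:induc} for $k-1$, choose $r_k$ with $\max(r_{k-1},R_0-1/k)<r_k<R_0$ and $x_{r_k}(T_{k-1})>x_{R_0}(T_{k-1})$. Step~1 extends $c$ up to a time $T_k\ge T_{k-1}+1$ at which \eqref{eq:induc} holds and $x_{r_k}(T_k)\le2$.

This defines $c$ on $(0,\infty)$. For the parameter $R_0$ we have $S(\infty)\ge3/R_0\ge1/4$. For the parameter $r_k$ we have $S(T_k)\le2/r_k\le1/5$.

\medskip\noindent
\textbf{Step 3. The infection point process.} Let $\cP$ consist of $\kappa=\sum_{j\ge0}\kappa^{(j)}$ independent standard exponential ages. The $\kappa^{(j)}$ are independent nonnegative integer-valued variables, chosen inductively. Let $\kappa^{(0)}$ have mean $r_1$, and let $N_0=1$.

Suppose that $\kappa^{(0)}+\dots+\kappa^{(k-1)}$ has been chosen with mean $r_k$. Apply Theorem~\ref{thm:speed}, with horizon $T_k$, to the epidemic with this truncated number of contacts. It gives $N_k>N_{k-1}$ such that $S^{N_k}(T_k)\le0.21$ in that epidemic with probability at least $1-1/k$. Then choose $\kappa^{(k)}$ with mean $r_{k+1}-r_k$ and $\P(\kappa^{(k)}\ne0)\le2^{-k}/N_k$.

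In the resulting model $\EE[\kappa]=R_0$, so $S(\infty)\ge1/4$. In a population of size $N_k$, it coincides with the $k$-th truncated model outside an event of probability at most $N_k\sum_{j\ge k}2^{-j}/N_j\le2^{1-k}$. Therefore $\P(S^{N_k}(\infty)\le0.21)\to1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BR} A.~D. Barbour and G.~Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.} 18, 2013.

\bibitem{CT} Y.~S. Chow and H.~Teicher. \emph{Probability Theory: Independence, Interchangeability, Martingales}. Third edition, Springer, 1997.

\bibitem{Davis} B.~Davis. On the integrability of the martingale square function. \emph{Israel J. Math.} 8:187--190, 1970.

\bibitem{DP} I.~Dram\'e and \'E.~Pardoux. Functional law of large numbers and central limit theorem for Crump--Mode--Jagers branching processes. arXiv:2508.12058.

\bibitem{DFS} J.-J. Duchamps, F.~Foutel-Rodier and E.~Schertzer. General epidemiological models: law of large numbers and contact tracing. arXiv:2106.13135.

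\bibitem{FPPZ} R.~Forien, G.~Pang, \'E.~Pardoux and A.~B. Zotsa-Ngoufack. Stochastic epidemic models with varying infectivity and waning immunity. arXiv:2210.04667.

\bibitem{Freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3:100--118, 1975.

\bibitem{HH} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{KM} W.~O. Kermack and A.~G. McKendrick. A contribution to the mathematical theory of epidemics. \emph{Proc. Roy. Soc. London A} 115:700--721, 1927.

\bibitem{ML} A.~Martin-L\"of. Symmetric sampling procedures, general epidemic processes and their threshold limit theorems. \emph{J. Appl. Probab.} 23:265--282, 1986.

\bibitem{Nerman} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57:365--395, 1981.

\bibitem{Nis} Y.~Nishiyama. Weak convergence of some classes of martingales with jumps. \emph{Ann. Probab.} 28:685--712, 2000.

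\bibitem{Oss} M.~Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15:897--919, 1987.

\bibitem{PP1} G.~Pang and \'E.~Pardoux. Functional limit theorems for non-Markovian epidemic models. \emph{Ann. Appl. Probab.} 32, 2022.

\bibitem{PP2} G.~Pang and \'E.~Pardoux. Functional central limit theorems for epidemic models with varying infectivity. arXiv:2009.11861.

\bibitem{PP3} G.~Pang and \'E.~Pardoux. SPDE for stochastic SIR epidemic models with infection-age dependent infectivity. arXiv:2410.17200.

\bibitem{ST} G.~Scalia-Tomba. Asymptotic final-size distribution for some chain-binomial processes. \emph{Adv. Appl. Probab.} 17:477--495, 1985.

\bibitem{Sellke} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20:390--394, 1983.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

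\bibitem{Wang} F.~J.~S. Wang. Gaussian approximation of some closed stochastic epidemic models. \emph{J. Appl. Probab.} 14:221--231, 1977.

\bibitem{Z1} A.~B. Zotsa-Ngoufack. Functional central limit theorems for epidemic models with varying infectivity and waning immunity. arXiv:2311.02260.

\bibitem{Z2} A.~B. Zotsa-Ngoufack. Functional central limit theorem and SPDE for epidemic model with memory of the last infection and waning immunity. arXiv:2505.15617.

\end{thebibliography}

\end{document}
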